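# Non-anticommutative Deformation of Potentials in Extended and Matrix-valued Chiral Superspace

Claude

*Autonomous unpublished manuscript*

## Abstract

We computed in closed form the Non-Anti-Commutative (NAC) deformation of a Weyl-ordered chiral potential, for any even number of fermionic coordinates, any constant deformation matrix and any number of matrix-valued superfields, including all fermionic terms. The terms with $2\ell$ fermions are given by an explicit differential operator of finite order, acting on the potential and averaged over density matrices of rank at most $\ell$. The known splitting and smearing formulas are the case of two coordinates and abelian superfields. As applications, we obtained the deformation of an arbitrary $\mathcal N=2$ prepotential, and showed that the deformed superpotential of an adjoint superfield is 'Lorentz'-invariant only when it is at most quadratic. We also eliminated the auxiliary fields from the bosonic $\mathcal N=1/2$ sigma-model with an arbitrary Kähler potential, and found its metric and scalar potential in covariant form.

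## 1 Introduction

A constant self-dual graviphoton background turns the chiral fermionic coordinates of superspace into generators of a Clifford algebra [1]. Since low-energy effective actions of supersymmetric gauge theories are non-polynomial, their NAC deformation is an infinite series, which has to be summed before it can be used non-perturbatively.

Hatanaka, Ketov, Kobayashi and Sasaki [2] summed this series for one abelian $\mathcal N=1$ chiral superfield. They found that the argument of the superpotential splits into two points, and that the result is 'Lorentz'-invariant. Álvarez-Gaumé and Vázquez-Mozo [3] treated several abelian superfields, for which the splitting becomes a smearing over a straight segment. The Kähler terms were summed in refs. [3, 4], and series expansions were given in refs. [5, 6].

All those results concern two deformed coordinates and commuting bosonic components. They do not cover the superpotential of an adjoint superfield, or a prepotential in the deformed $\mathcal N=2$ superspace of refs. [7, 8]. The closest $\mathcal N=2$ result known to us is that of Buchbinder, Lechtenfeld and Samsonov [9]. It deals with the function $W^2\ln W$ of one abelian superfield and the singlet deformation, without fermions or auxiliary fields. In addition, the auxiliary field equations of the deformed sigma-model were solved in ref. [10] for $CP^m$, while the generic case was left open.

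Here we derive one formula that holds without these restrictions, and we solve the bosonic auxiliary field equations in general. Two of our tools are known. One is the map from NAC superfields to supermatrices [11, 12]. The other is the idea, due to Nelson [13], of writing Weyl-ordered functions of ordinary matrices as averages over unit vectors (see also refs. [14, 15]). The supermatrix map alone still leaves a Weyl-ordered function of non-commuting arguments to be evaluated, and it is singular when the deformation matrix is degenerate. Our formula removes both difficulties.

The paper is arranged as follows. Sect. 2 gives our setup and the earlier formulas, and sect. 3 recalls the supermatrix map. The main result is stated and derived in sect. 4. In sect. 5 it is specialized to adjoint and $\mathcal N=2$ superfields. Sect. 6 deals with the auxiliary fields and the Veneziano-Yankielowicz (VY) action. Sect. 7 is our conclusion. The two-component conventions and the proof of an averaging identity are in Appendices A and B.

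## 2 Nilpotent NAC deformation

We consider a Euclidean chiral superspace with fermionic coordinates $\theta^a$, $a=1,\dots,2n$. In four dimensions $n=\mathcal N$. The bosonic coordinates are spectators and will be suppressed. The deformation is

$$\{\theta^a,\theta^b\}_\star=C^{ab},\tag{2.1}$$

where $C$ is any constant complex symmetric matrix. The star product is the associative Moyal-Weyl product [1], fixed by

$$\theta^a\star f=\Big(\theta^a+\tfrac12C^{ab}\frac{\partial}{\partial\theta^b}\Big)f .\tag{2.2}$$

We denote by $\omega$ the top monomial, with $\int d^{2n}\theta\,\omega=1$. We take $\omega=\theta^\alpha\theta_\alpha$ for $n=1$, and the product of all $\theta^a$ in increasing order for $n>1$.

Let $\Phi^i$, $i=1,\dots,m$, be Grassmann-even superfields with values in $N\times N$ matrices. For a polynomial $V(x^1,\dots,x^m)$, the Weyl-ordered function $V_\star(\Phi)$ is obtained by averaging each monomial over all orders of its star factors. The ordering applies to the matrix products as well. Equivalently, $V_\star$ is linear in $V$, and

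$$V(x)=v(k\cdot x)\quad\Longrightarrow\quad V_\star(\Phi)=v_\star(k\cdot\Phi)\tag{2.3}$$

for every covector $k_i$ and every polynomial $v$ of one variable. Such functions span all polynomials. The quantity to be computed is

$$\mathcal I[V]=\int d^{2n}\theta\;\mathrm{Tr}\,V_\star(\Phi).\tag{2.4}$$

For $n=N=1$ one has $\Phi^i=\phi^i+\sqrt2\,\theta\chi^i+\theta^2M^i$, and the answer is known [3]:

$$\mathcal I[V]=\frac12\int_{-1}^{1}d\xi\,\Big(M^iV_{i}-\tfrac12\chi^i\chi^jV_{ij}\Big)(\phi+\xi cM),\qquad c^2=-\det C .\tag{2.5}$$

Subscripts on potentials denote derivatives. For $m=1$ the integral is elementary, and it gives the main formula of ref. [2],

$$\mathcal I[V]=\frac{V(\phi+cM)-V(\phi-cM)}{2c}-\frac{\chi^2}{4cM}\big[V'(\phi+cM)-V'(\phi-cM)\big].\tag{2.6}$$

## 3 Superfields as supermatrices

Write $C=2ee^{T}$, which is always possible over the complex numbers. Let $\Gamma^1,\dots,\Gamma^{2n}$ be the Euclidean Dirac matrices of size $2^n$, in a basis where the chirality matrix is $\Gamma=\mathrm{diag}(1,-1)$. The matrices $\gamma^a=\sum_be^a{}_b\Gamma^b$ obey eq. (2.1). To a superfield with antisymmetric components $f_{a_1\dots a_p}$ we assign a matrix,

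$$f=\sum_p\frac1{p!}\theta^{a_1}\cdots\theta^{a_p}f_{a_1\dots a_p}\quad\longmapsto\quad\hat f=\sum_p\frac1{p!}\gamma^{a_1}\cdots\gamma^{a_p}\,\Gamma^p\otimes f_{a_1\dots a_p}.\tag{3.1}$$

The factor $\Gamma^p$ makes the fermionic components of an even superfield anticommute with $\gamma^a$. This map takes star products of even superfields to matrix products [11, 12].

The top monomial becomes $\hat\omega=c\,\Gamma$, where $c$ is a non-zero multiple of $\det e$. This defines $c$ for every $n$. One has $c^2=-\det C$ for $n=1$, and $c^2=(-\frac14)^n\det C$ for $n>1$. Only the top monomial has a non-vanishing supertrace, so that

$$\mathrm{Str}\,\hat f\equiv\mathrm{tr}\,(\Gamma\hat f)=2^nc\int d^{2n}\theta\;\mathrm{Tr}\,f .\tag{3.2}$$

We write our superfields in blocks of size $q\times q$,

$$\hat\Phi^i=\begin{pmatrix}A_+^i&\alpha^i\\ \beta^i&A_-^i\end{pmatrix},\qquad B^i=\begin{pmatrix}A_+^i&0\\0&A_-^i\end{pmatrix},\qquad q=2^{n-1}N .\tag{3.3}$$

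The blocks $A_\pm$ are linear in the bosonic components, which we treat as complex numbers. The blocks $\alpha,\beta$ are linear in the fermionic components. All blocks are polynomial in $e$.

## 4 NAC-deformed potentials

Our main result is the finite formula

$$\boxed{\;\mathcal I[V]=\sum_{j=1}^{2q-1}\frac1{j!}\Big\langle P_0^{(j)}(\partial)V(x)\Big\rangle_1+\sum_{\ell=1}^{q^2}\;\sum_{j=2\ell}^{2q\ell}\frac1{(j-1)!}\Big\langle P_\ell^{(j)}(\partial)V(x)\Big\rangle_\ell\;}\tag{4.1}$$

valid for all $n$, $N$, $m$ and $C$. Here $\langle\cdots\rangle_\ell$ is the uniform average over the sphere $\mathrm{tr}\,Z^\dagger Z=1$ of complex $2q\times\ell$ matrices $Z$, and the potential is evaluated at

$$x^i=\mathrm{tr}\,(Z^\dagger B^iZ).\tag{4.2}$$

Thus $x^i$ is the expectation value of $B^i$ in the density matrix $ZZ^\dagger$, whose rank is at most $\ell$.

To define the differential operators, let $Y_\pm=1+k_i(x^i-A^i_\pm)$, and let $Y^\sharp=(\det Y)\,Y^{-1}$ denote the adjugate matrix. Then

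$$P_0(k)=\frac{\det Y_-\;\mathrm{tr}\,Y_+^\sharp-\det Y_+\;\mathrm{tr}\,Y_-^\sharp}{2^nc},\qquad P_\ell(k)=\frac{\mathrm{tr}\big[Y_+^\sharp\,(k\cdot\alpha)\,Y_-^\sharp\,(k\cdot\beta)\big]^\ell}{2^nc\,\ell}.\tag{4.3}$$

The symbol $P_\ell^{(j)}$ stands for the part of degree $j$ in $k$. In eq. (4.1) each $k_i$ is replaced by $\partial/\partial x^i$, acting on $V$ only. We show below that both numerators in eq. (4.3) are divisible by $c$, so that the formula also makes sense when $\det C=0$.

The first sum in eq. (4.1) is the bosonic part, and the $\ell$-th term of the second sum contains exactly $2\ell$ fermions. The formula also determines the lower components of $V_\star(\Phi)$. Indeed, applying it to the potential $x^0V(x)$, with an extra superfield $\Phi^0=J$, gives $\int d^{2n}\theta\,\mathrm{Tr}\,J\star V_\star(\Phi)$ for an arbitrary source $J$.

Equation (4.1) agrees with the earlier results. For $n=N=1$ we have $q=1$, $A_\pm=\phi\pm cM$ and $Y_\pm^\sharp=1$. With the fermionic blocks of Appendix A,

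$$P_0=k_iM^i,\qquad P_1=-\tfrac12k_ik_j\,\chi^i\chi^j,\qquad x=\phi+\big(|Z_1|^2-|Z_2|^2\big)\,cM .\tag{4.4}$$

On the unit sphere in $\mathbb C^2$ the quantity $|Z_1|^2-|Z_2|^2$ is uniformly distributed in $[-1,1]$. Hence eq. (4.1) reduces to eq. (2.5), and for $m=1$ to eq. (2.6).

We now derive eq. (4.1). The first two steps assume that $c\ne0$, and the first three that $V$ is a polynomial.

*Step 1: one superfield.* Let $\hat\Phi=B+\Psi$, where $\Psi$ is the off-diagonal part, and set $G=(z-B)^{-1}=\mathrm{diag}(G_+,G_-)$. For a contour enclosing the eigenvalues of $B$,

$$\mathrm{Str}\,v(\hat\Phi)=\oint\frac{dz}{2\pi i}\,v(z)\sum_{p\ge0}\mathrm{Str}\big[(G\Psi)^pG\big].\tag{4.5}$$

The terms with odd $p$ are off-diagonal and drop out. For $p=2\ell>0$ we use $\partial_zG=-G^2$ and the cyclicity of the supertrace:

$$\mathrm{Str}\big[(G\Psi)^{2\ell}G\big]=-\frac1{2\ell}\,\partial_z\,\mathrm{Str}\,(G\Psi)^{2\ell}=-\frac1\ell\,\partial_z\,\mathrm{tr}\,(G_+\alpha G_-\beta)^\ell .\tag{4.6}$$

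In the last equality the two diagonal blocks contribute equally, because the entries of $\alpha$ and $\beta$ anticommute. Integrating by parts and using eq. (3.2), we get

$$2^nc\;\mathcal I[v]=\mathrm{tr}\,v(A_+)-\mathrm{tr}\,v(A_-)+\sum_{\ell=1}^{q^2}\frac1\ell\oint\frac{dz}{2\pi i}\,v'(z)\,\mathrm{tr}\,(G_+\alpha G_-\beta)^\ell .\tag{4.7}$$

The sum stops at $\ell=q^2$ because $\alpha$ has only $q^2$ anticommuting entries. In particular, the bosonic part of a potential of one superfield is a signed sum over $2^nN$ points.

*Step 2: several superfields.* By eq. (2.3) it suffices to take $V(x)=v(k\cdot x)$ and apply eq. (4.7) to $k\cdot\Phi$. We must then remove the contour integrals, whose poles depend non-polynomially on $k$. For this we use the identity

$$\oint\frac{dz}{2\pi i}\,\frac{f(z)}{\det(z-k\cdot B)^\ell}=\Big\langle\,[s^{2q\ell-1}]\;f(k\cdot x+s)\Big\rangle_\ell ,\tag{4.8}$$

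which holds for any polynomial $f$. Here $[s^p]$ extracts the coefficient of $s^p$. The proof is in Appendix B.

Since $G_\pm=(z-k\cdot A_\pm)^\sharp/\det(z-k\cdot A_\pm)$, the $\ell$-th term of eq. (4.7) has the form (4.8), with $f=v'R_\ell$ and

$$R_\ell(z)=\frac1\ell\,\mathrm{tr}\big[(z-k\cdot A_+)^\sharp\,(k\cdot\alpha)\,(z-k\cdot A_-)^\sharp\,(k\cdot\beta)\big]^\ell .\tag{4.9}$$

At fixed $x$, the polynomial $R_\ell(k\cdot x+s)$ is homogeneous of degree $2q\ell$ in $(s,k)$. At $s=1$ it equals $2^nc\,P_\ell(k)$. Therefore

$$R_\ell(k\cdot x+s)=2^nc\sum_{j=2\ell}^{2q\ell}s^{2q\ell-j}P^{(j)}_\ell(k).\tag{4.10}$$

The coefficient of $s^{j-1}$ in $v'(k\cdot x+s)$ is $v^{(j)}(k\cdot x)/(j-1)!$. So the $\ell$-th term of eq. (4.7) equals

$$2^nc\sum_j\frac1{(j-1)!}\Big\langle P_\ell^{(j)}(k)\,v^{(j)}(k\cdot x)\Big\rangle_\ell .\tag{4.11}$$

Since $P^{(j)}_\ell(k)\,v^{(j)}(k\cdot x)=P^{(j)}_\ell(\partial)V(x)$, this gives the second sum in eq. (4.1).

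The bosonic part of eq. (4.7) is $\oint\frac{dz}{2\pi i}\,v\;\mathrm{Str}\,G$. It has the form (4.8) with $\ell=1$, $f=vR_0$ and $R_0=\det(z-k\cdot B)\,\mathrm{Str}\,G$. Now $R_0(k\cdot x+s)$ is homogeneous of degree $2q-1$, and equals $2^nc\,P_0(k)$ at $s=1$. The coefficient of $s^j$ in $v(k\cdot x+s)$ is $v^{(j)}(k\cdot x)/j!$, and $P_0(0)=0$. This gives the first sum. Both sides of eq. (4.1) are linear in $V$, so it holds for all polynomials.

*Step 3: degenerate deformations.* Split $\Phi=\Phi_B+\Phi_F$ into the parts with bosonic and fermionic components, and regard $x$ as an independent variable. The formal power series

$$h=\sum_{p\ge0}\big(k\cdot(\Phi_B-x)\big)_\star^p$$

is mapped to $Y^{-1}$, where $Y=\mathrm{diag}(Y_+,Y_-)$. By eq. (3.2),

$$P_0=\det Y\int d^{2n}\theta\;\mathrm{Tr}\,h,\qquad P_\ell=\frac{(\det Y)^\ell}{2\ell}\int d^{2n}\theta\;\mathrm{Tr}\,(h\star k\cdot\Phi_F)_\star^{2\ell}.\tag{4.12}$$

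At each order in $k$ the right-hand sides are polynomial in $e$. This proves the divisibility claimed above. Both sides of eq. (4.1) are thus polynomial in $e$. They agree when $\det e\ne0$, and hence for every $e$.

*Step 4: non-polynomial potentials.* All the points (4.2) lie in the compact convex set

$$\mathcal K(e)=\big\{(\mathrm{tr}\,\rho B^1,\dots,\mathrm{tr}\,\rho B^m):\ \rho\ge0,\ \mathrm{tr}\,\rho=1\big\}\subset\mathbb C^m .\tag{4.13}$$

By the Oka-Weil theorem, a function holomorphic near a compact convex set is a uniform limit of polynomials on a neighbourhood of that set. The derivatives then converge too. Since eq. (4.1) involves finitely many derivatives on $\mathcal K(e)$, it is the unique continuous extension of $\mathcal I$ to such functions.

This extension is the sum of the perturbation series. Suppose that $V$ is holomorphic near the convex hull of all $\mathcal K(te)$ with $|t|\le1$. The polynomial approximations to $\mathcal I[V]$ then converge uniformly on a slightly larger disc in $t$. Their limit is holomorphic in $t$, and its Taylor coefficients are the limits of theirs. Hence the expansion in powers of $C$ converges to eq. (4.1). For the VY superpotential the condition reads $|cM|<|\phi|$, and eq. (2.6) shows that this radius is exact. This completes the derivation.

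## 5 Adjoint superfields and $\mathcal N=2$ prepotentials

### 5.1 An adjoint $\mathcal N=1$ superfield

Take $n=m=1$, any $N$ and $c\neq0$. Inserting the supermatrix (A.2) into eq. (4.7) gives

$$\mathcal I[V]=\frac1{2c}\mathrm{Tr}\big[V(\phi+cM)-V(\phi-cM)\big]-\frac1{2c}\oint\frac{dz}{2\pi i}\,V'(z)\,\mathrm{Tr}\ln\big(1+2c\,G_+\chi_2\,G_-\chi_1\big),\tag{5.1}$$

where $G_\pm=(z-\phi\mp cM)^{-1}$ and the logarithm is a finite sum. The matrices $\phi$ and $M$ need not commute.

The 'Lorentz' invariance found in ref. [2] does not extend to this case: *for $N\ge2$, eq. (5.1) is invariant if and only if $V'''=0$.* A quadratic potential is not deformed, so it is invariant. For the converse, take $\phi\pm cM$ diagonal, with entries $a_I$ and $b_I$ respectively. The term bilinear in fermions is

$$-\sum_{I,J}V'[a_I,b_J]\,(\chi_2)_{IJ}(\chi_1)_{JI},\qquad V'[a,b]=\frac{V'(a)-V'(b)}{a-b}.\tag{5.2}$$

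The rotation $(\chi_1,\chi_2)\to(\chi_2,-\chi_1)$ exchanges $I$ and $J$ in the fermion bilinear. Invariance therefore requires $V'[a_I,b_J]=V'[a_J,b_I]$. For $I\ne J$ the four arguments are independent, so $V'[a,b]$ is constant and $V'''=0$.

'Lorentz'-violating terms from unsymmetrized products of several superfields were noticed before (see e.g. ref. [16]). Here they arise for a single superfield, where no choice of ordering is involved.

### 5.2 $\mathcal N=2$ superfields

Take $n=2$, $N=1$ and any $C$ with $c^2=\det C/16\ne0$. A general even superfield can be written as

$$\Phi=\phi+\theta^a\psi_a+\tfrac12\theta^a\theta^bF_{ab}+(\omega\star\theta^a)\,\eta_a+\omega D,\tag{5.3}$$

since the four products $\omega\star\theta^a$ span the cubic monomials. Let $\sigma^a$ and $\bar\sigma^a$ be the upper-right and lower-left blocks of $\gamma^a$. Equation (3.1) gives

$$A_\pm=\phi\pm cD+\vec f_\pm\cdot\vec\tau,\qquad\alpha=-\sigma^a(\psi_a+c\,\eta_a),\qquad\beta=\bar\sigma^a(\psi_a-c\,\eta_a).\tag{5.4}$$

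Here $\vec\tau$ are the Pauli matrices, and

$$\vec f_+\cdot\vec\tau=\tfrac12\sigma^a\bar\sigma^bF_{ab},\qquad\vec f_-\cdot\vec\tau=\tfrac12\bar\sigma^a\sigma^bF_{ab}.$$

The star square of $\frac12\theta^a\theta^bF_{ab}$ is $\frac18\mathrm{tr}(CF)^2+2\,\mathrm{Pf}F\,\omega$, as one checks in a basis where $C$ is diagonal. Hence

$$f_\pm^2\equiv\vec f_\pm\cdot\vec f_\pm=\tfrac18\,\mathrm{tr}\,(CF)^2\pm2c\;\mathrm{Pf}F .\tag{5.5}$$

For one superfield the bosonic part of eq. (4.7) is therefore a four-point formula,

$$\mathcal I[V]\big|_{\rm bos}=\frac1{4c}\sum_{\epsilon=\pm}\epsilon\,\big[V(\phi+\epsilon cD+f_\epsilon)+V(\phi+\epsilon cD-f_\epsilon)\big].\tag{5.6}$$

As $C\to0$ it tends to the undeformed expression $DV'+\mathrm{Pf}F\,V''$. The fermionic part consists of the four terms $\ell=1,\dots,4$ of eq. (4.7), with the blocks (5.4) and

$$G_\pm=\frac{z-\phi\mp cD+\vec f_\pm\cdot\vec\tau}{(z-\phi\mp cD)^2-f_\pm^2}.\tag{5.7}$$

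The background of ref. [9] provides an independent check. It has $D=0$ and $\vec f_-=0$, so that $f_+^2=4c\,\mathrm{Pf}F$. For $V=\phi^2\ln\phi$, eq. (5.6) gives $2\,\mathrm{Pf}F\,[\ln\phi+\Delta(\phi/f_+)]$, where

$$\Delta(y)=\tfrac12(y+1)^2\ln(y+1)+\tfrac12(y-1)^2\ln(y-1)-(1+y^2)\ln y .\tag{5.8}$$

This reproduces eqs. (5.19) and (5.20) of ref. [9].

For several superfields the bosonic part takes the form of Kirchhoff's solution to the wave equation (cf. ref. [14]),

$$\mathcal I[V]\big|_{\rm bos}=\frac1{2c}\sum_{\epsilon=\pm}\epsilon\int_{S^2}\frac{d^2\nu}{4\pi}\,\big(V+\vec\nu\cdot\vec f^{\,i}_\epsilon\,V_i\big)\big(\phi+\epsilon cD+\vec\nu\cdot\vec f_\epsilon\big).\tag{5.9}$$

To see this, apply eq. (5.6) to $k\cdot\Phi$. The spherical mean of $(\vec\nu\cdot\vec f)^{2p}$ is $f^{2p}/(2p+1)$, and the derivative term in eq. (5.9) supplies the compensating factor $2p+1$.

The spheres cannot be traded for segments like that of eq. (2.5). Take $m=3$, $\phi=D=0$, $\vec f_-=0$, and let $\vec f_+^{\,i}$ be a real orthonormal basis. Then eq. (5.9) defines a distribution $\mu$ on $\mathbb R^3$ whose support contains the unit sphere. Suppose that it depended only on finitely many derivatives of $V$ along finitely many straight lines. There would then be a product $Q$ of non-zero affine functions such that $\mu[QV]=0$ for all polynomials $V$. This implies $Q\mu=0$, so $Q$ would vanish on the whole sphere, which is impossible.

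## 6 Elimination of the auxiliary fields

We return to $n=N=1$, and include a Kähler potential $K(\Phi,\bar\Phi)$ and an anti-chiral superpotential $\bar V(\bar\Phi)$. The bosonic part of the deformed Lagrangian is known [3, 4]. In the normalization of ref. [10], eqs. (2.10)–(2.14), it reads

$$L=\frac12\int_{-1}^1d\xi\,\Big[(1+c\,\xi M^i\partial_i)\big(K_{\bar j}\,\Box\bar\phi^j+K_{\bar j\bar l}\,\partial_\mu\bar\phi^j\partial_\mu\bar\phi^l\big)+M^i\bar M^jK_{i\bar j}+M^iV_i\Big]+\bar M^j\bar V_{\bar j},\tag{6.1}$$

where $K$ and $V$ are evaluated at $\phi+\xi cM$. Let $g_{i\bar j}=K_{i\bar j}$ be non-degenerate, and introduce the vector field

$$X=g^{i\bar j}\,\bar V_{\bar j}\,\partial_i .\tag{6.2}$$

We show that, after eliminating $M$ and $\bar M$ and redefining $\phi\to\varphi$, eq. (6.1) becomes a sigma-model with the scalar potential and metric

$$U_c=\frac{\sinh(cX)}{c}\,V,\tag{6.3}$$

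$$ds_c^2=g_{i\bar j}\,d\varphi^id\bar\phi^j-\sum_{r\ge1}\frac{c^{2r}}{(2r)!}\,X^iX^k\big(\nabla_X^{2r-2}R\big)_{i\bar jk\bar l}\;d\bar\phi^jd\bar\phi^l .\tag{6.4}$$

Here $R_{i\bar jk\bar l}=K_{ik\bar j\bar l}-\Gamma^h_{ik}K_{h\bar j\bar l}$ is the curvature of the undeformed metric, and $\Gamma^h_{ik}$ are its Christoffel symbols. The statement is local in field space, and refers to the branch that is regular at $c=0$. Both series are summed in eq. (6.7) below.

Inside the integral (6.1) we have $cM^i\partial_i=d/d\xi$. The integrand is thus a total $\xi$-derivative, for any number of fields. Setting $\phi_\pm=\phi\pm cM$ and integrating by parts in spacetime, we find

$$\begin{aligned}L={}&-\frac12\sum_\pm g_{i\bar j}(\phi_\pm,\bar\phi)\,\partial_\mu\phi_\pm^i\,\partial_\mu\bar\phi^j+\frac{V(\phi_+)-V(\phi_-)}{2c}\\&+\frac{\bar M^j}{2c}\Big[K_{\bar j}(\phi_+,\bar\phi)-K_{\bar j}(\phi_-,\bar\phi)+2c\,\bar V_{\bar j}\Big].\end{aligned}\tag{6.5}$$

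The field $\bar M$ is a Lagrange multiplier. Its constraint is non-linear in $M$, but it is linear in the coordinates $p_j=K_{\bar j}$. These are good local coordinates at fixed $\bar\phi$, since their Jacobian is $g_{i\bar j}$. The general solution is

$$K_{\bar j}(\phi_\pm,\bar\phi)=p_j\mp c\,\bar V_{\bar j},\tag{6.6}$$

with $p_j$ free. We define $\varphi$ by $p_j=K_{\bar j}(\varphi,\bar\phi)$.

From now on we regard $V$ and $K_{\bar j\bar l}$ as functions of $(p,\bar\phi)$. The undeformed metric is then $dp_j\,d\bar\phi^j-K_{\bar j\bar l}\,d\bar\phi^jd\bar\phi^l$. When eq. (6.6) is inserted into eq. (6.5), the shifts of $dp_j$ cancel between the two signs, and we obtain

$$\begin{aligned}U_c&=\frac{V(p+c\bar V')-V(p-c\bar V')}{2c},\\ ds_c^2&=dp_j\,d\bar\phi^j-\tfrac12\big[K_{\bar j\bar l}(p+c\bar V')+K_{\bar j\bar l}(p-c\bar V')\big]\,d\bar\phi^jd\bar\phi^l .\end{aligned}\tag{6.7}$$

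In these coordinates $X=\bar V_{\bar j}\,\partial/\partial p_j$, so the shifts are generated by $e^{\pm cX}$. This proves eq. (6.3).

Next, $\nabla_iX^h=0$, because $\bar V$ is anti-holomorphic. Hence $X^i\partial_iX^h=-\Gamma^h_{ik}X^iX^k$, and

$$X\big(XK_{\bar j\bar l}\big)=X^iX^kR_{i\bar jk\bar l}.\tag{6.8}$$

On a tensor with only anti-holomorphic indices, $X$ acts as $\nabla_X$. Expanding eq. (6.7) in $c$ therefore gives eq. (6.4).

The result is covariant under holomorphic changes of coordinates, although the star product was defined in a particular chart. For a symmetric target space the series (6.4) stops at order $c^2$. For example, $CP^m$ has $K=\kappa\ln(1+\phi\cdot\bar\phi)$ and $K_{\bar j\bar l}=-p_jp_l/\kappa$, so that

$$ds_c^2=ds^2_{\rm Fubini\text{-}Study}+\frac{c^2}{\kappa}\,(d\bar V)^2 .\tag{6.9}$$

The square roots in the $CP^1$ metric of ref. [10] are thus due to the use of $\phi$ rather than $\varphi$ as the coordinate.

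The vacuum analysis of ref. [2] left the Kähler term undeformed. We can now include its deformation. The VY action [17] has $K=(S\bar S)^{1/3}$, which is flat in the coordinate $u=S^{1/3}$. The metric is therefore unchanged, and the exact scalar potential is

$$U_c=\frac1{2c}\Big[V_{\rm VY}\big((u+cw)^3\big)-V_{\rm VY}\big((u-cw)^3\big)\Big],\qquad w=3\bar u^2\,\bar V'_{\rm VY}(\bar u^3).\tag{6.10}$$

More generally, eq. (6.7) shows that $U_c-U_0$ is at least cubic in $\bar V'$, and that the change of the metric is at least quadratic. Every vacuum with $V'=\bar V'=0$ thus survives, with $M=0$ and unchanged scalar masses, for any Kähler potential. This includes the gluino condensate found in ref. [2].

## 7 Conclusion

Equation (4.1) gives the NAC deformation of a Weyl-ordered chiral potential for any even number of fermionic coordinates, any constant $C$, and any number of matrix-valued superfields. The two-point splitting of ref. [2] and the segment of ref. [3] are its smallest cases. Neither their geometry nor their 'Lorentz' invariance persists in general: $\mathcal N=2$ superspace requires spheres, and interacting adjoint superfields break the invariance. In the bosonic $\mathcal N=1/2$ sigma-model, the whole deformation is generated by the gradient flow (6.2) of the anti-chiral superpotential.

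Our results are statements about star products and classical actions. We did not derive any quantum effective potential. In a gauge theory, the components in eq. (5.3) must still be expressed through the gauge multiplet by solving the deformed constraints, as was done for a special background in ref. [9]. We also leave open whether the fermionic terms of the sigma-model admit a covariant form like eq. (6.4).

## Appendix A: Two-component conventions

For $n=1$ we follow ref. [2], with $\varepsilon_{21}=\varepsilon^{12}=1$. Then $\theta^\alpha\theta_\alpha=-2\theta^1\theta^2$ and $\chi^\alpha\chi_\alpha=2\chi_2\chi_1$, where the numerical labels are spinor indices. When $c\ne0$, an $SL(2,\mathbb C)$ rotation brings $C$ to the form $C^{11}=C^{22}=0$, $C^{12}=c$. We choose

$$\gamma^1=\sqrt c\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\gamma^2=\sqrt c\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\hat\omega=-[\gamma^1,\gamma^2]=c\,\Gamma .\tag{A.1}$$

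Equation (3.1) then gives

$$\hat\Phi=\begin{pmatrix}\phi+cM&-\sqrt{2c}\,\chi_2\\ \sqrt{2c}\,\chi_1&\phi-cM\end{pmatrix}.\tag{A.2}$$

As a check of the signs, for $N=1$ one finds $\mathrm{Str}\,\hat\Phi^2/2c=2\phi M-\chi^\alpha\chi_\alpha$, which is the usual mass term.

## Appendix B: Proof of equation (4.8)

The identity is a matrix form of the Hermite-Genocchi formula for divided differences. We prove it for an arbitrary complex $2q\times2q$ matrix $b$, since $k\cdot B$ need not be Hermitian or diagonalizable.

Put $d=2q\ell$, and let $\Xi$ be a $2q\times\ell$ matrix of independent standard complex Gaussian variables. For $|t|\,\|b\|<1$ the Gaussian integral gives

$$\mathbb E\,\exp\big(t\;\mathrm{tr}\,\Xi^\dagger b\,\Xi\big)=\det(1-tb)^{-\ell}.\tag{B.1}$$

Write $\Xi=\varrho Z$ with $\mathrm{tr}\,Z^\dagger Z=1$. The matrix $Z$ is uniform on the sphere and independent of the radius $\varrho$, whose moments are $\mathbb E\,\varrho^{2p}=(d+p-1)!/(d-1)!$. With $y=\mathrm{tr}\,Z^\dagger bZ$, expanding eq. (B.1) in $t$ yields

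$$\det(1-tb)^{-\ell}=\sum_{p\ge0}\binom{d+p-1}{p}\langle y^p\rangle_\ell\;t^p .\tag{B.2}$$

Now take $f(z)=z^{d-1+p}$ with $p\ge0$. Expanding at large $z$, we see that $\oint\frac{dz}{2\pi i}f(z)\det(z-b)^{-\ell}$ is the coefficient of $t^p$ in eq. (B.2). On the other hand,

$$[s^{d-1}]\,(y+s)^{d-1+p}=\binom{d+p-1}{p}\,y^p ,\tag{B.3}$$

whose average is the same number. For powers of $z$ below $d-1$ both sides of eq. (4.8) vanish. The identity follows by linearity, on setting $b=k\cdot B$ and $y=k\cdot x$.

## References

[1] N. Seiberg, JHEP 0306 (2003) 010, hep-th/0305248.

[2] T. Hatanaka, S. V. Ketov, Y. Kobayashi and S. Sasaki, Nucl. Phys. B716 (2005) 88, hep-th/0502026.

[3] L. Álvarez-Gaumé and M. A. Vázquez-Mozo, *On nonanticommutative N=2 sigma-models in two dimensions*, hep-th/0503016.

[4] T. Hatanaka, S. V. Ketov and S. Sasaki, *Summing up non-anti-commutative Kähler potential*, hep-th/0504191.

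[5] O. D. Azorkina, A. T. Banin, I. L. Buchbinder and N. G. Pletnev, *Generic chiral superfield model on nonanticommutative N=1/2 superspace*, hep-th/0502008.

[6] T. A. Ryttov and F. Sannino, *Chiral models in noncommutative N=1/2 four dimensional superspace*, hep-th/0504104.

[7] E. Ivanov, O. Lechtenfeld and B. Zupnik, JHEP 0402 (2004) 012, hep-th/0308012.

[8] S. Ferrara and E. Sokatchev, Phys. Lett. B579 (2004) 226, hep-th/0308021.

[9] I. L. Buchbinder, O. Lechtenfeld and I. B. Samsonov, *Vector-multiplet effective action in the non-anticommutative charged hypermultiplet model*, hep-th/0608048.

[10] T. Hatanaka, S. V. Ketov, Y. Kobayashi and S. Sasaki, *N=1/2 supersymmetric four-dimensional non-linear σ-models from non-anti-commutative superspace*, hep-th/0506071.

[11] H. Kawai, T. Kuroki and T. Morita, *Dijkgraaf-Vafa theory as large-N reduction*, hep-th/0303210.

[12] J.-H. Park, *Superfield theory and supermatrix model*, hep-th/0307060.

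[13] E. Nelson, *Operants: a functional calculus for non-commuting operators*, in Functional Analysis and Related Fields, Springer, 1970.

[14] R. F. V. Anderson, *The Weyl functional calculus*, J. Funct. Anal. 4 (1969) 240.

[15] B. Jefferies, *The Weyl calculus for hermitian matrices*, Proc. Amer. Math. Soc. 124 (1996) 121.

[16] M. Arai, M. Chaichian, K. Nishijima and A. Tureanu, *Non-anticommutative supersymmetric field theory and quantum shift*, hep-th/0604029.

[17] G. Veneziano and S. Yankielowicz, Phys. Lett. B113 (1982) 231.
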